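\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CM}{C^{\infty}(M)}
\newcommand{\heading}[1]{\bigskip\noindent{\large\bf #1}\par\medskip}
\title{Generic properties of Hamiltonians without convexity:\\ the Kupka-Smale theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove the Kupka-Smale theorem in Ma\~n\'e's sense, in every dimension, for a class of Hamiltonians that includes the convex ones, all bracket-generating sub-Riemannian ones, and non-convex ones whose fibre degeneracy is confined to a thin set. For a generic potential a given energy level is regular, all its periodic orbits are elementary, and all its heteroclinic intersections are transversal. Nothing is assumed about the projections of the orbits. For convex Hamiltonians, one generic potential gives nondegeneracy and transversality on all but countably many levels. The potentials may be taken real analytic, and the results also hold in the sense of prevalence. For an arbitrary smooth Hamiltonian we determine which degeneracies of periodic orbits can survive generically.
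\end{abstract}

\section{Introduction}

This paper concerns the properties that a Hamiltonian on $T^*M$ acquires when a generic potential is added, that is, generic properties in the sense of Ma\~n\'e~\cite{Ma}. Its starting point is the Kupka-Smale theorem stated by Oliveira~\cite{Ol} for convex superlinear Lagrangians on compact surfaces. Our main result is that theorem in every dimension and without convexity, for all periodic and heteroclinic orbits.

The models for such results are the bumpy metric theorem~\cite{An} and the work of Robinson~\cite{Ro}. Rifford and Ruggiero~\cite{RR} extended Oliveira's perturbation lemma to all dimensions, using a normal form later corrected in~\cite{AB1}. Aslani and Bernard~\cite{AB2} observed that these proofs need the periodic orbit to be \emph{neat}: its projection to $M$ must contain an arc that is traversed only once. They treated non-convex Hamiltonians, again for neat orbits only. Bernard~\cite{Be} settled the remaining periodic orbits of convex Hamiltonians, using the fact that they go back and forth along one path. Aslani and Zhang~\cite{AZ} treated sub-Riemannian metrics on distributions of corank one, for nonsingular orbits and with perturbations of the metric. They ask whether singular closed orbits are generically absent for a bracket-generating distribution, and whether the bumpy metric theorem then holds in Ma\~n\'e's sense.

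We remove the neatness hypothesis from~\cite{AB2}, and we answer both questions affirmatively in every corank. We also prove heteroclinic transversality for the same Hamiltonians. In the convex case this is stated in~\cite{Ol,RR}. The argument of~\cite{Ol} moves one invariant manifold and keeps the other fixed, which is not justified when the projected orbit retraces itself. Finally, we treat all energy levels at once. For classical systems on the two-torus, families of levels appear in~\cite{KZ,Mar}.

The difficulty is that a potential acts on all the strands of an orbit lying over the same arc, and the effects may cancel. Parametric transversality then fails. However, a nonnegative potential that vanishes on the projected orbit keeps the orbit and acts with the same sign on every strand. Our Reduction Lemma shows that this second order information is enough. No normal form and no induction on the period are needed.

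Several ingredients have precedents. A definite perturbation is used for multiply covered minimal submanifolds by White~\cite{Wh}, and the quadratic form it produces is a crossing form in the sense of~\cite{RS}. Excluding exceptional arcs by means of high order jets follows~\cite{AB2,CJT}. The dichotomy in Section~\ref{sec:local} extends Bernard's dichotomy between neat and reversible orbits, and the rank argument there is Krener's~\cite{Kr}.

Some hypothesis on the Hamiltonian is unavoidable. Ours is sufficient, and we do not claim that it is necessary. Example~\ref{ex} shows that its most natural weakening makes the theorem false, and Theorem~\ref{thm:any} says what remains true with no hypothesis.

\section{The Kupka-Smale Theorem}

Let $M$ be a manifold without boundary, not necessarily compact, of dimension $n=d+1\ge2$. Let $H:T^*M\to\R$ be smooth. We write $\vartheta=(x,p)$, $\omega=\sum dx_i\wedge dp_i$ and $X^H=(H_p,-H_x)$, and $\psi_t^H$ is the possibly incomplete flow. Potentials $u\in\CM$ are regarded as functions on $T^*M$. If $H$ is the Legendre transform of $L$, then $H+u$ corresponds to $L-u$.

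Fix a separable Fr\'echet space $\mathcal E$, continuously included in $\CM$ with dense image. One may take $\CM$ itself. On a torus one may take the potentials that extend holomorphically to a fixed strip and continuously to its closure. A property is \emph{generic} if it holds for all $u\in\mathcal E$ outside a set that is both meagre and shy. About shy sets~\cite{HSY} we need only two facts. A Borel set is shy if it meets every translate of some finite dimensional subspace in a Lebesgue null set. Subsets and countable unions of shy sets are shy.

Let $\gamma(t)=(x(t),p(t))$ be a nonconstant orbit of $H+u$. We call it \emph{vertical} if $x(t)$ is constant. A \emph{Jacobi field} is a solution $\xi=(\delta x,\delta p)$ of the linearized equation with $d(H+u)\xi=0$, taken modulo $\R\dot\gamma$. Jacobi fields form a symplectic space of dimension $2d$, which is identified at each time with the \emph{reduced space} $\ker d(H+u)/\R\dot\gamma$. A Jacobi field is \emph{tangential} at a time $t$ with $\dot x(t)\ne0$ if $\delta x(t)\in\R\dot x(t)$. An \emph{abnormal arc} is an orbit segment on which $\dot x\neq0$ and some nonzero Jacobi field is tangential throughout.

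If $T$ is a period of $\gamma$, let $P_T$ be the linearized Poincar\'e map on the reduced space. The orbit is \emph{nondegenerate at all orders} if $1$ is not an eigenvalue of $P_T$ for any period $T$. Let $P$ be the map for the minimal period, with eigenvalues $\lambda_1^{\pm1},\dots,\lambda_d^{\pm1}$. Its characteristic polynomial is encoded by
$$\chi(P)=(\operatorname{tr}\Lambda^jP)_{1\le j\le d}\in\R^d.$$
The orbit is \emph{elementary} if $\lambda_1^{a_1}\cdots\lambda_d^{a_d}\ne1$ for all $a\in\mathbb Z^d\setminus\{0\}$. Heteroclinic orbits join hyperbolic periodic orbits, possibly equal, and transversality is meant inside the energy level.

Consider two open conditions on a point $\vartheta$ with $H_p\neq0$.
\begin{itemize}
\item[(N)] The matrix $\begin{bmatrix}H_{pp}&H_p\\ H_p^{\top}&0\end{bmatrix}$ is invertible at $\vartheta$.
\item[(C)] $H_{pp}$ is semidefinite at every point near $\vartheta$, and $X^H$, the vertical vector fields and their iterated brackets span $T_\vartheta T^*M$.
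\end{itemize}
A subset of $T^*M$ is \emph{thin} if it lies in a countable union of sets $\{g=0\}$, where $g$ is smooth on an open set and $\partial_pg\ne0$. We call $H$ \emph{admissible} if the points with $H_p\ne0$ at which both (N) and (C) fail form a thin set.

Admissibility is weaker than the hypothesis of~\cite{AB2}. It holds in each of the following cases.
\begin{itemize}
\item $H_{pp}$ is positive definite.
\item $H$ is fibrewise analytic and (N) holds somewhere in each fibre. Indeed, at each zero of the determinant some $p$-derivative of it vanishes with nonzero $p$-gradient.
\item $H$ comes from a sub-Riemannian metric on a bracket-generating distribution. Indeed, the $x$-components of the fields $[\partial_{p_i},X^H]$ are independent of $p$ and span the distribution, so (C) holds.
\end{itemize}

\begin{theorem}[Kupka-Smale Theorem]\label{thm:KS}
Let $H$ be admissible and $k\in\R$. For generic $u$:
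\begin{itemize}
\item[i)] the level $(H+u)^{-1}(k)$ is regular;
\item[ii)] every periodic orbit in this level is nondegenerate at all orders, and in fact elementary;
\item[iii)] every heteroclinic intersection in this level is transversal.
\end{itemize}
Moreover, given a meagre set $Y\subset\R^d$, for a residual set of $u\in\mathcal E$ no periodic orbit in this level has $\chi(P)\in Y$.
\end{theorem}

Near a matrix with simple spectrum, $\chi$ is a submersion whose local fibres lie in conjugacy classes. So $P$ can be made to avoid any conjugacy invariant meagre subset of $Sp(2d)$. Even for convex Hamiltonians this was left open in~\cite{Be}.

By the Maupertuis principle, a generic metric in each sub-Riemannian conformal class on a compact manifold is bumpy, provided the distribution is bracket-generating. It also has no singular normal geodesic. Indeed, an abnormal lift of such a geodesic gives a Jacobi field with $\delta x=0$, which Lemma~\ref{lem:abn} excludes.

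\begin{theorem}[All energy levels]\label{thm:all}
Let $H$ be admissible. For generic $u$, all the levels of $H+u$ together contain only countably many nonvertical periodic orbits that are degenerate at some order. They contain only countably many nontransversal heteroclinic orbits between nonvertical periodic orbits.

If moreover $H_{pp}$ is invertible wherever $H_p=0$, then regularity, nondegeneracy at all orders and transversality hold on all but countably many levels.
\end{theorem}

\begin{theorem}[Arbitrary Hamiltonians]\label{thm:any}
Let $H$ be any smooth Hamiltonian and $k\in\R$. For generic $u$, the level $k$ is regular and contains no vertical periodic orbit. Moreover, for a $T$-periodic orbit in this level, $P_T$ has the eigenvalue $1$ only if it fixes a nonzero Jacobi field that is tangential whenever $\dot x\ne0$.
\end{theorem}

If $\dot x\neq0$ on a dense set of times, such a field remains a Jacobi field for every potential that has the same orbit at the same energy. For these orbits, the only degeneracies that survive generically are therefore those that no perturbation keeping the orbit can remove.

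\begin{example}\label{ex}
\emph{It is not enough that {\rm(N)} hold on an open dense subset of every fibre.} Choose disjoint closed discs $D_j\subset\R^2$ with dense union, centres $c_j$ and radii $r_j$, such that $\sum\sqrt{r_j}<\infty$. Put
$$h(p)=\epsilon_j\exp\big(-1/(r_j^2-|p-c_j|^2)\big)$$
inside $D_j$, and $h=0$ on the remaining closed set $C$. For small enough $\epsilon_j>0$, the function $h$ is smooth, flat on $C$, and $|dh|<1$. Let $H=p_1+h(p)$ on $T^*(\R/2\pi\mathbb Z)^2$.

Condition (N) says that the level curves of $H$ in the fibre have nonzero curvature. Inside $D_j$ this curvature is analytic. It is not identically zero, since otherwise the level curves would continue the lines $p_1=\mathrm{const}$ and $h$ would vanish in $D_j$. So (N) holds on an open dense subset of each fibre.

Let $u$ be near $\cos x_1+\cos x_2$, and let $\bar x$ be a critical point of $x_2\mapsto\int u\,dx_1$. For every $c\in\R$,
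$$x=(t,\bar x),\qquad p_1=k-u(t,\bar x),\qquad p_2=c-\int_0^t\partial_2u(s,\bar x)\,ds$$
is a periodic orbit of $p_1+u$. The function $p_1(t)$ is Morse with two critical points. Hence it lies in a given interval of length $2r_j$ on at most two arcs, of length $O(\sqrt{r_j})$. So the set of $c$ for which $p(t)$ meets $D_j$ has measure $O(\sqrt{r_j})$. For $c$ outside a set of finite measure, $p(t)$ stays in $C$. The curve is then an orbit of $H+u$ of energy $k$, with the periodic Jacobi field $\partial_{p_2}$. Thus (ii) fails for an open set of potentials.
\end{example}

\section{Proofs of the main results}

A map on an open subset of $\CM\times\R^m$ is called \emph{smooth} if its iterated directional derivatives exist and are jointly continuous in the point and the directions. We write $\partial_v$ for the derivative in the direction $v\in\CM$. Flows, Poincar\'e maps, implicit functions and local invariant manifolds of hyperbolic fixed points are smooth in this sense, by the usual theorems on dependence on parameters. Fix a countable dense set $\mathcal D\subset\mathcal E$. It is also dense in $\CM$.

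The first lemma is a form of Sard's theorem. It says that, for generic $u$, every solution of a system of equations can be continued to first order in every direction.

\begin{lemma}[Continuation Lemma]\label{lem:cont}
Let $\mathcal G$ be a countable family of smooth real functions on open subsets of $\CM\times\R^m$, $m\geq0$. For generic $u$ the following holds. For all $z\in\R^m$ and $v\in\CM$ there is $\dot z\in\R^m$ such that
$$dg(u,z)(v,\dot z)=0$$
for every $g\in\mathcal G$ that is defined and vanishes at $(u,z)$.
\end{lemma}

\begin{proof}
Consider the span of the differentials of the functions vanishing at $(u,z)$. If restriction to $\{0\}\times\R^m$ is injective on this span, then $\dot z$ exists by linear algebra. Otherwise some tuple $g=(g_1,\dots,g_r)$ from $\mathcal G$ vanishes at $(u,z)$, with $dg$ onto and $D_zg$ not onto. By density, $dg$ is already onto on $V\times\R^m$ for some $V$ spanned by finitely many elements of $\mathcal D$.

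For fixed $g$ and $V$, the pairs $(u,z)\in\mathcal E\times\R^m$ with these properties form a locally closed set. Its projection $Z\subset\mathcal E$ is therefore an $F_\sigma$. For any $u_0$, the set
$$\{(u,z)\in(u_0+V)\times\R^m:\ g=0,\ dg|_{V\times\R^m}\text{ is onto}\}$$
is a manifold, and $Z\cap(u_0+V)$ consists of critical values of its projection to $u_0+V$. By Sard's theorem $Z\cap(u_0+V)$ is null. So $Z$ is shy. Its closed subsets have empty interior, so it is also meagre. There are countably many pairs $(g,V)$.
\end{proof}

We apply this lemma countably many times, using countable atlases when $z$ ranges over a manifold.

\begin{lemma}[Regularity of the energy level]\label{lem:reg}
For any $H$ and $k$, and for generic $u$, the level $k$ is regular and contains no vertical periodic orbit.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cont} to the equations $H+u=k$ and $d(H+u)=0$, with $v=1$. At a solution we would get $1+d(H+u)\dot\vartheta=0$, which is impossible.

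Next take the unknowns $(\vartheta,T)$, $T>0$, and the equations
$$\psi_T^{H+u}(\vartheta)=\vartheta,\qquad (H+u)(\vartheta)=k,\qquad A:=\int_0^Tp\cdot\dot x\,dt=0.$$
A vertical periodic orbit solves them. The direction $v=1$ does not change the flow. So we get $(\dot\vartheta,\dot T)$ that solves the linearized periodicity equation, with $d(H+u)\dot\vartheta=-1$ and $dA=0$. The boundary terms in the first variation of $A$ cancel by periodicity. Hence
$$dA=\int_0^Td(H+u)(d\psi_t^{H+u}\dot\vartheta)\,dt=-T\ne0,$$
a contradiction.
\end{proof}

\heading{Abnormal arcs}

\begin{lemma}\label{lem:jets}
Let $U$ be a chart of $M$ and let $N\subset T^*U\times\R^l$ be open. Let $g$ be a smooth function on $N$, and $F_0$ a vector field on $N$ with $x$-component $H_p$. Put $F_u=F_0-\sum_i\partial_iu\,\partial_{p_i}$. For generic $u$, if $g$ vanishes along an integral curve of $F_u$ on which $\dot x\ne0$, then so do $\partial_pg$ and $F_0g$.
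\end{lemma}

\begin{proof}
The functions $g_j=F_u^jg$ vanish along the curve. By induction on $j\ge1$,
$$g_j=-D^ju(x)[H_p,\dots,H_p,\partial_pg]+R_j,$$
where $R_j$ depends on $u$ only through its derivatives of order less than $j$ at $x$. Suppose $H_p\ne0$ and $\partial_pg\ne0$ at a point. By this triangular form, the map $v\mapsto(\partial_vg_j)_{1\le j\le r}$ is then onto $\R^r$. For $r>\dim N$, Lemma~\ref{lem:cont} forbids $g_1,\dots,g_r$ to vanish together at that point. Hence $\partial_pg=0$ along the curve, and then $F_0g=g_1=0$.
\end{proof}

The next lemma is the only place where admissibility is used.

\begin{lemma}\label{lem:abn}
If $H$ is admissible, then for generic $u$ no orbit of $H+u$, of any energy, contains an abnormal arc.
\end{lemma}

\begin{proof}
Suppose an arc with $\dot x\ne0$ lies in the thin set of the definition. By Baire's theorem a subarc lies in one set $\{g=0\}$ with $\partial_pg\ne0$. Lemma~\ref{lem:jets}, with $F_0=X^H$, excludes this. So it suffices to consider an arc that lies in one chart and on which (N) holds throughout or (C) holds throughout.

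Let $\xi$ be tangential on it, say $\delta x=a(t)\dot x$, and write $\xi-a\dot\gamma=(0,\lambda)$. The linearized equation and the energy constraint give
\begin{equation}\label{eq:abn}
H_{pp}\lambda=\dot aH_p,\qquad \lambda\cdot H_p=0,\qquad \dot\lambda=-H_{xp}\lambda-\dot a\,\dot p ,
\end{equation}
where $(H_{xp}\lambda)_i=\sum_jH_{x_ip_j}\lambda_j$. We must show that $\lambda=0$. Under (N) this is immediate.

Under (C), \eqref{eq:abn} gives $\lambda\cdot H_{pp}\lambda=0$. Hence $H_{pp}\lambda=0$ and $\dot a=0$. So $(x,p,\lambda)$ is an integral curve of $F_u$, with $F_0=X^H-(H_{xp}\lambda)\cdot\partial_\lambda$. For a vector field $Z=(Z^x,Z^p)$ on $T^*U$, put $g_Z=\lambda\cdot Z^x$. Direct computation gives
$$g_{[\partial_{p_i},Z]}=\partial_{p_i}g_Z,\qquad g_{[X^H,Z]}=F_0g_Z-(H_{pp}\lambda)\cdot Z^p.$$
The function $g_Z$ vanishes on the curve for $Z=\partial_{p_i}$ and for $Z=X^H$. By Lemma~\ref{lem:jets} and induction, it vanishes for each of the countably many iterated brackets of these fields. They span the tangent space, so $\lambda=0$.
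\end{proof}

\heading{The Nondegeneracy Lemma}

We first find a place to perturb.

\begin{lemma}\label{lem:box}
Let $c$ be a smooth map from a finite union of circles and compact intervals to $M$. Let $J$ be an open interval on which $\dot c\ne0$. There is an arbitrarily small chart $U$, centred at a point of $c(J)$, with coordinates $(\sigma,y)\in I\times(\text{ball in }\R^d)$ and the following property. The set $c^{-1}(U)$ consists of finitely many intervals, one of them inside $J$, and $c$ maps each diffeomorphically onto the axis $I\times\{0\}$.
\end{lemma}

We call $U$ a \emph{clean box}, and the intervals its \emph{passages}.

\begin{proof}
Shrink $J$ and take coordinates in which $c(t)=(t,0)$ on $J$. By Sard's theorem, choose a regular value $t_0\in J$ of $\sigma\circ c$ such that $c(t_0)$ is not the image of an endpoint. Then $c^{-1}(c(t_0))$ is finite, and near $c(t_0)$ the curve consists of finitely many graphs $y=y_i(\sigma)$. The boundaries of the closed sets $\{y_i=0\}$ are nowhere dense. Choose $t_1$ near $t_0$ outside all of them. In a small box about $(t_1,0)$, each graph either coincides with the axis or is absent.
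\end{proof}

We use two variation formulas. Let $\xi=(\delta x,\delta p)$ solve the linearized equation along an orbit $\gamma$ of $H+u$. Let $\zeta$ be the derivative at $s=0$ of a family of orbits of $H+u+sv$ through $\gamma$. Then $\zeta$ solves the same equation with the forcing term $(0,-dv)$, so
\begin{equation}\label{eq:var1}
\tfrac{d}{dt}\,\omega(\zeta,\xi)=dv(\delta x).
\end{equation}
Now suppose that $v$ and $dv$ vanish along $x(t)$. Then $\gamma$ is an orbit of $H+u+v$, with the same energy and the same reduced spaces. The Hessian $v''$ is well defined along $x(t)$, and $v''\dot x=0$. Every solution $\xi'$ of the linearized equation of $H+u+v$ satisfies
\begin{equation}\label{eq:var2}
\tfrac{d}{dt}\,\omega(\xi',\xi)=v''(\delta x',\delta x).
\end{equation}

Let $f$ be a smooth map from an open subset of $\CM\times\R^m$ to $\R^m$. A zero $(u,z)$ of $f$ is \emph{removable} if $D_zf$ is singular there and there is $v\in\CM$ such that:
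\begin{itemize}
\item $f(u+sv,z)=0$ for all small $s$;
\item $\partial_vD_zf$ induces an isomorphism $\ker D_zf\to\operatorname{coker}D_zf$.
\end{itemize}
The following lemma is proved in Section~\ref{sec:red}.

\begin{lemma}[Reduction Lemma]\label{lem:red}
Let $f$ be as above and $k_0\in\R$. For generic $u$ there are only countably many $(k,z)\in\R\times\R^m$ such that $(u-k,z)$ is a removable zero of $f$, and none of them has $k=k_0$.
\end{lemma}

\begin{lemma}[Nondegeneracy Lemma]\label{lem:nondeg}
Let $H$ be arbitrary and $k_0\in\R$. Consider the periodic orbits of $H+u$ having a period $T$ for which $K=\ker(P_T-\mathrm{Id})$ is nonzero but contains no nonzero field that is tangential whenever $\dot x\ne0$. For generic $u$ there are only countably many such orbits, and none has energy $k_0$.
\end{lemma}

\begin{proof}
Energy $k$ for $u$ is energy $0$ for $u-k$, so we describe the orbits of energy $0$. Let $\vartheta_0$ lie on such an orbit of $H+u_0$, with period $T_0$. Take coordinates $(a,b,z)\in\R\times\R\times\R^{2d}$ centred at $\vartheta_0$, with $\partial_a=X^{H+u_0}$ and $\partial_b(H+u_0)\ne0$ at $\vartheta_0$. For $u$ near $u_0$, $z$ is a coordinate system on the section $\{a=0,\ H+u=0\}$. Let $\mathcal P_u$ be the return map to this section with return time near $T_0$, and put
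$$f(u,z)=\mathcal P_u(z)-z.$$
Every periodic triple $(u,\vartheta,T)$ of energy $0$ near $(u_0,\vartheta_0,T_0)$ gives a zero of $f$, at which $D_zf$ is conjugate to $P_T-\mathrm{Id}$. By second countability, countably many such maps represent all periodic orbits with all their periods. It remains to show that the orbits in the statement give removable zeros.

Let $0\ne\xi\in K$. There is an interval on which $\dot x\ne0$ and $\xi$ is nowhere tangential. Take a clean box for the whole projected orbit, centred on this interval. Put $v_\xi=\beta|y|^2$, where $\beta\ge0$ is compactly supported in the box and positive at its centre. Then $v_\xi\geq0$ vanishes on the whole projected orbit. So $dv_\xi=0$ and $v_\xi''\ge0$ along it, and $\int_0^Tv_\xi''(\delta x,\delta x)\,dt>0$. The unit sphere of $K$ is compact, so a finite sum $v$ of such potentials makes
$$Q(\xi,\xi')=\int_0^Tv''(\delta x,\delta x')\,dt$$
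positive definite on $K$.

The orbit persists for $u+sv$, so $f(u+sv,z)=0$. By \eqref{eq:var2},
$$\omega(\partial_vP_T\,\xi,\xi')=Q(\xi,\xi')\qquad(\xi,\xi'\in K).$$
The image of $P_T-\mathrm{Id}$ is the $\omega$-orthogonal of $K$, so $\omega$ identifies the cokernel with $K^*$. Hence the zero is removable, and Lemma~\ref{lem:red} applies.
\end{proof}

Lemmas~\ref{lem:reg} and~\ref{lem:nondeg} prove Theorem~\ref{thm:any}.

\heading{Proof of the Kupka-Smale Theorem}

\begin{lemma}[Transversality Lemma]\label{lem:trans}
Let $H$ be admissible and $k_0\in\R$. For generic $u$ there are only countably many nontransversal heteroclinic orbits between nonvertical periodic orbits, and none has energy $k_0$.
\end{lemma}

\begin{proof}
Again we work at energy $0$. A hyperbolic orbit is a hyperbolic fixed point of one of the maps $\mathcal P_u$. Choose affine coordinates $z=(z_1,z_2)$ adapted to its splitting. For nearby $u$, the points whose backward iterates stay in a fixed small box form a graph $z_2=h^-_u(z_1)$. Those whose forward iterates stay there form a graph $z_1=h^+_u(z_2)$.

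Let $\gamma$ go from $\gamma_-$ to $\gamma_+$. Let $R_u$ be the transition map along $\gamma$, from a point of the unstable graph of $\gamma_-$ to a point of the stable graph of $\gamma_+$. Put
$$f(u,w)=z_1-h_u^+(z_2),\qquad\text{where }(z_1,z_2)=R_u(w,h^-_u(w)).$$
Apply second countability first to the hyperbolic orbits, and then to the triples formed by $u$, $w$ and the transition time. This shows that countably many such maps represent all heteroclinic orbits. The orbit is transversal exactly when $D_wf$ is invertible. By Lemmas~\ref{lem:abn} and~\ref{lem:red}, it suffices to show that a nontransversal $\gamma$ gives a removable zero when $H+u$ has no abnormal arc.

Let $\Gamma\subset M$ be the union of the projections of $\gamma_-$ and $\gamma_+$. We claim that $x(t)\notin\Gamma$ and $\dot x(t)\ne0$ at some time on $\gamma$. Take a clean box for $\Gamma$, centred at the projection of a point $\vartheta\in\gamma_+$. The orbit $\gamma$ meets a section through $\vartheta$ at points $\vartheta_j\to\vartheta$, with $\vartheta_j\ne\vartheta$. For small $\epsilon$ and large $j$, the segments $\psi^{H+u}_{[-\epsilon,\epsilon]}(\vartheta_j)$ project into the box with $\dot x\ne0$. Suppose they all project into the axis. Then a limit of $(\vartheta_j-\vartheta)/|\vartheta_j-\vartheta|$ gives a nonzero Jacobi field along $\gamma_+$ that is tangential for $|t|<\epsilon$. This is excluded, and the claim follows.

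Choose a neighbourhood $U'$ of this point $x(t)$ whose closure is compact and misses $\Gamma$. There is $\tau$ such that $x(t)\notin U'$ for $|t|\ge\tau$. Take a clean box in $U'$ for $x|_{[-\tau,\tau]}$, and put $v=\beta|y|^2$ as before. There is no abnormal arc, so
$$Q(\xi,\xi')=\int_{-\tau}^\tau v''(\delta x,\delta x')\,dt$$
is positive definite on all Jacobi fields. The orbits $\gamma$ and $\gamma_\pm$ persist for $u+sv$, so $f(u+sv,w)=0$.

Let $E^-$ and $E^+$ be the reduced tangent spaces of $W^u(\gamma_-)$ at $\gamma(-\tau)$ and of $W^s(\gamma_+)$ at $\gamma(\tau)$. They are Lagrangian. They do not depend on $s$, because $v$ vanishes near the closures of the two tails. Let $\Psi_s$ be the reduced linearized flow of $H+u+sv$ from time $-\tau$ to time $\tau$. Up to isomorphisms that depend smoothly on $s$, $D_wf(u+sv,w)$ is the map
$$E^-\ni\xi\longmapsto\Psi_s\xi \mod E^+.$$
Such isomorphisms do not affect removability. At $s=0$ the kernel is $K=E^-\cap\Psi_0^{-1}E^+$, and $\omega$ identifies the cokernel with $K^*$. By \eqref{eq:var2}, $\omega(\partial_s\Psi_s|_{s=0}\,\xi,\Psi_0\xi')=Q(\xi,\xi')$. So the zero is removable.
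\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Lemma~\ref{lem:abn}, for generic $u$ every degenerate nonvertical periodic orbit is of the kind considered in Lemma~\ref{lem:nondeg}. That lemma and Lemma~\ref{lem:trans} give the first part.

Suppose $H_{pp}$ is invertible wherever $H_p=0$. The zeros of $H_p$ in each fibre are then isolated, so there is no vertical orbit. Apply Lemma~\ref{lem:cont} to $d(H+u)=0$. It shows that, at each equilibrium, the image of the Hessian of $H+u$ contains all covectors $(dv,0)$. Since $H_{pp}$ is invertible, the Hessian is onto. So the equilibria are isolated, and there are countably many critical levels.
\end{proof}

The nondegenerate periodic orbits of energy $k$, taken with their minimal periods, lie on countably many smooth \emph{branches} $u\mapsto\gamma_u$, defined on open subsets of $\CM$. On each branch, $\chi(P)$ is a smooth function of $u$, which we denote by $\chi(u)$. The next result is proved in Section~\ref{sec:local}.

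\begin{theorem}[Local perturbation of periodic orbits]\label{thm:local}
Let $H$ be admissible and $k\in\R$. For generic $u$, the differential $d\chi(u)$ is onto $\R^d$ for every branch defined at $u$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:KS}]
Lemma~\ref{lem:reg} gives (i) and excludes vertical periodic orbits in the level. Lemmas~\ref{lem:abn} and~\ref{lem:nondeg} then give nondegeneracy at all orders, and Lemma~\ref{lem:trans} gives (iii).

On a branch, the set of $u\in\mathcal E$ where $d\chi(u)$ is onto is a countable union of open sets, on each of which $\chi$ is a submersion along a fixed $d$-dimensional subspace of $\mathcal E$. There the preimage of a meagre set is meagre, and the preimage of a closed null set is meagre and shy. With Theorem~\ref{thm:local}, this proves the statement about $Y$.

For $a\in\mathbb Z^d\setminus\{0\}$, multiply the factors $\lambda_1^{a'_1}\cdots\lambda_d^{a'_d}-1$ over all $a'$ obtained from $a$ by permutations and sign changes. The product is a nonzero polynomial in $\chi$, so its zero set is closed and null. This completes (ii).
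\end{proof}

\section{Proof of the Reduction Lemma}\label{sec:red}

Write $A=D_zf$. For each $r\ge1$, consider each submatrix of $A$ of size $(m-r)\times(m-r)$. After reordering rows and columns, it is the upper left block $A_{11}$. On the open set where it is invertible, put
$$\Xi=\begin{bmatrix}-A_{11}^{-1}A_{12}\\ I_r\end{bmatrix},\qquad \Theta=\begin{bmatrix}-A_{21}A_{11}^{-1}& I_r\end{bmatrix}.$$
Where $A$ has corank $r$, we have $A\Xi=0$ and $\Theta A=0$. There the columns of $\Xi$ are a basis of $\ker A$, and $\Theta$ identifies $\operatorname{coker}A$ with $\R^r$.

Let $\mathcal G_0$ be the countable family of all entries of
$$f,\qquad \Theta A\Xi,\qquad \Theta\,\partial_\varphi f\quad(\varphi\in\mathcal D),$$
for all these choices. Take $u$ as in Lemma~\ref{lem:cont}, applied with unknown $(k,z)$ to the function $k-k_0$ and to the functions $g(u-k,z)$, $g\in\mathcal G_0$.

Let $(u-k,z)$ be a removable zero of corank $r$, with direction $v$. Choose an invertible block $A_{11}$ there. Let $\mathcal T\subset\CM\times\R^m$ be the common kernel of the differentials of those $g\in\mathcal G_0$ that vanish at this point. Let $\mathcal S$ be the projection of $\mathcal T$ to $\CM$. Lemma~\ref{lem:cont} says that
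\begin{equation}\label{eq:S}
\mathcal S+\R\cdot1=\CM,\qquad\text{and}\qquad \mathcal S=\CM\ \text{ if }k=k_0.
\end{equation}
Since $A\Xi=0$ and $\Theta A=0$, every $(\varphi,\dot z)\in\mathcal T$ satisfies
\begin{align}
\partial_\varphi f+A\dot z&=0,\label{eq:a}\\
\Theta\big(\partial_\varphi A\,\xi+D_z^2f(\dot z,\xi)\big)&=0\qquad\text{for all }\xi\in\ker A.\label{eq:b}
\end{align}
By removability, $\partial_vf=\partial_v^2f=0$ and $\Theta\,\partial_vA$ is injective on $\ker A$. By \eqref{eq:a}, $\dot z\in\ker A$ whenever $\varphi=0$ or $\varphi=v$.

\medskip
\emph{Claim: $\mathcal S\ne\CM$, and $(0,\dot z)\in\mathcal T$ only for $\dot z=0$.}

\medskip
Consider the linear map $\ell(\varphi)=\Theta\,\partial_\varphi f$.

\emph{Case $\ell=0$.} The functions $\Theta\,\partial_\varphi f$ vanish at our point, so their differentials vanish on $\mathcal T$. This holds for $\varphi\in\mathcal D$, and by continuity for $\varphi=v$. Since $\partial_vf=0$, we get
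$$\Theta\big(\partial_\varphi\partial_vf+\partial_vA\,\dot z\big)=0\qquad\text{for all }(\varphi,\dot z)\in\mathcal T.$$
For $\varphi=0$ or $\varphi=v$ this reads $\Theta\,\partial_vA\,\dot z=0$, so $\dot z=0$. If $v\in\mathcal S$, it follows that $(v,0)\in\mathcal T$. Then \eqref{eq:b} makes $\Theta\,\partial_vA$ vanish on $\ker A\neq0$, which is false. So $v\notin\mathcal S$.

\emph{Case $\ell\ne0$.} By \eqref{eq:a}, $\mathcal S\subset\ker\ell\ne\CM$. By \eqref{eq:S}, $\mathcal S$ has codimension at most one. So $\mathcal S=\ker\ell$, which contains $v$. Choose $(v,z')\in\mathcal T$, and let $(0,\dot z)\in\mathcal T$. Apply \eqref{eq:b} to $(0,\dot z)$ with $\xi=z'$, and to $(v,z')$ with $\xi=\dot z$. We obtain
$$\Theta D_z^2f(\dot z,z')=0,\qquad \Theta\,\partial_vA\,\dot z+\Theta D_z^2f(z',\dot z)=0.$$
By the symmetry of $D_z^2f$, we have $\Theta\,\partial_vA\,\dot z=0$. Hence $\dot z=0$, and the claim is proved.

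\medskip
The claim and \eqref{eq:S} give $k\ne k_0$ and $1\notin\mathcal S$. So $(-\dot k\cdot1,\dot z)\in\mathcal T$ forces $\dot k=0$ and $\dot z=0$. Therefore $(k,z)$ is a nondegenerate common zero of some $m+1$ of the functions $(k,z)\mapsto g(u-k,z)$. There are countably many such tuples, and each has countably many nondegenerate zeros. \qed

\section{Proof of the local perturbation theorem}\label{sec:local}

Parametrize each branch smoothly in $(u,t)$, and let $x_u(t)$ be its projection. Take $u$ as in Lemmas~\ref{lem:reg} and~\ref{lem:abn}. We also apply Lemma~\ref{lem:cont} to two families on each branch.

The first family consists of the components of $x_u(t)-x_u(t')$ in charts, with unknown $(t,t')$. It gives, for all $v$,
\begin{equation}\label{eq:stick}
x_u(t)=x_u(t')\ \Longrightarrow\ \partial_vx_u(t)-\partial_vx_u(t')\in\R\dot x_u(t)+\R\dot x_u(t').
\end{equation}

The second family has no unknown. It consists of the determinants $\det(\partial_{\varphi_i}\chi_j)$ and their iterated derivatives, with all directions in $\mathcal D$. If $d\chi(u)$ is not onto, then all these functions vanish at $u$, by Lemma~\ref{lem:cont} and induction. By continuity the same then holds for arbitrary directions. So it suffices to find $v_1,\dots,v_r$ such that some $d\times d$ Jacobian minor of $s\mapsto\chi(u+\sum s_iv_i)$ is not flat at $s=0$.

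Take a clean box for one minimal period of $\gamma=\gamma_u$. Number its passages $i=1,\dots,\nu$ in cyclic order. On the $i$-th passage, let $\varepsilon_i$ be the sign of $\dot\sigma$, and put $w_i(\sigma)=1/|\dot\sigma|$. Orient the axis so that $\varepsilon_1=1$. Let $(V_i,\omega_i)$ be the space of Jacobi fields along the $i$-th passage, and let $e_i(\sigma)\xi\in\R^d$ be the $y$-component of $\delta x$. There is no abnormal arc, so
\begin{equation}\label{eq:obs}
e_i(\sigma)\xi=0\ \text{ on a subinterval of }I\ \Longrightarrow\ \xi=0.
\end{equation}

\medskip\noindent\textbf{Step 1: all passages obey the same equation.}
Put
$$W=\{(\xi_1,\dots,\xi_\nu):\ e_1\xi_1=\dots=e_\nu\xi_\nu\text{ on }I\}.$$
Shrink $I$ until $W$ does not grow on passing to a subinterval. By \eqref{eq:obs}, each projection $W\to V_i$ is injective.

For $b\in C_c^\infty(I,\R^d)$, let $v$ be supported in the box and equal to $b(\sigma)\cdot y$ near the axis. It vanishes on the projected orbit. So $\zeta=\partial_v\gamma_u$ is tangent to the energy level, and its class in the reduced spaces is periodic. On the $i$-th passage, $\zeta$ equals a Jacobi field $\zeta_i^-$ to the left of the support of $b$, and a Jacobi field $\zeta_i^+$ to its right. By \eqref{eq:stick}, $\zeta^\pm=(\zeta_i^\pm)_i$ belongs to $W$. By \eqref{eq:var1},
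\begin{equation}\label{eq:jump}
\omega_i(\zeta_i^+-\zeta_i^-,\xi)=\varepsilon_i\int_Iw_i\,b\cdot e_i\xi\,d\sigma\qquad(\xi\in V_i).
\end{equation}
By \eqref{eq:obs}, these differences fill $V_i$ as $b$ varies. So each $W\to V_i$ is an isomorphism. We identify every $V_i$ with $W$, and then all the $e_i$ equal one map $e$.

Let $b$ tend to a Dirac mass at $\sigma$ with value $a\in\R^d$. Then \eqref{eq:jump} gives a vector $\Delta(\sigma,a)\in W$ such that
$$\omega_i(\Delta(\sigma,a),\cdot)=\varepsilon_iw_i(\sigma)\,a\cdot e(\sigma)\qquad\text{for all }i.$$
If this vector is nonzero, it is an eigenvector of $\omega_1^{-1}\omega_i$ with eigenvalue $\varepsilon_iw_i(\sigma)/w_1(\sigma)$. By \eqref{eq:obs}, these vectors span $W$, and $e(\sigma)\ne0$ on a dense set. So the continuous function $w_i/w_1$ takes finitely many values. It is therefore a constant $c_i>0$, and $\omega_i=\varepsilon_ic_i\omega_1$.

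Now let $B(\sigma)$ be a smooth, compactly supported family of symmetric matrices. Let $v_B$ be supported in the box, linear in $B$, and equal to $\frac12B(\sigma)(y,y)$ near the axis. Write a Jacobi field of $H+u+v_B$ along a passage as a curve $\xi(\sigma)\in W$, by variation of constants. By \eqref{eq:var2} and the relations just found,
$$\tfrac{d}{d\sigma}\,\omega_1(\xi(\sigma),\xi')=w_1B\big(e\xi(\sigma),e\xi'\big)\qquad(\xi'\in W).$$
This equation is the same on every passage. Let $L=L(B)\in Sp(W,\omega_1)$ be its solution operator from left to right. The Poincar\'e map of $H+u+v_B$ is
$$P(L)=C_\nu L^{\varepsilon_\nu}\cdots C_1L^{\varepsilon_1},$$
where $C_i$ continues Jacobi fields from passage $i$ to passage $i+1$. The map $C_i$ does not depend on $B$. It multiplies $\omega_1$ by $\varepsilon_ic_i/(\varepsilon_{i+1}c_{i+1})$.

\medskip\noindent\textbf{Step 2: $L\mapsto\chi(P(L))$ is a submersion on an open dense subset of $Sp(W)$.}
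The map is polynomial and the group is connected, so it suffices to find one regular point.

The pairs $(\zeta^-,\zeta^+)$ of Step 1 form a subspace $\Lambda\subset W\times W$. Their differences fill $W$, so $\dim\Lambda\ge2d$. Let $\Lambda^\pm$ be its two projections. Periodicity of $\zeta$ gives
$$C_i\,\zeta^{\varepsilon_i}=\zeta^{-\varepsilon_{i+1}}\qquad\text{for all }i.$$
If $\varepsilon_i=\varepsilon_{i+1}$, then $\Lambda$ is the graph of $C_i^{\pm1}$, and $\Lambda^-=\Lambda^+=W$. If $\varepsilon_i\ne\varepsilon_{i+1}$, then $C_i$ fixes $\Lambda^{\varepsilon_i}$ pointwise and multiplies $\omega_1$ by a negative number, so $\Lambda^{\varepsilon_i}$ is isotropic. These two situations exclude each other. Hence the signs are all equal, or they alternate.

Suppose they are all equal. Then all the $C_i$ equal one map $C$. It is symplectic, since its conformal factor is positive and has $\nu$-th power $1$. The map $P(L)=(CL)^\nu$ is a local diffeomorphism at $L=C^{-1}$. The regular points of $\chi$ are dense, so this case is settled.

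Suppose they alternate. Then $\nu$ is even. The spaces $\Lambda^\pm$ are isotropic and their sum is $W$, so they are complementary Lagrangians. In a symplectic basis adapted to $\Lambda^+\oplus\Lambda^-$,
$$C_i=\begin{bmatrix}I&A_i\\0&-\kappa_iI\end{bmatrix}\ (i\text{ odd}),\qquad C_i=\begin{bmatrix}-\kappa_iI&0\\A_i&I\end{bmatrix}\ (i\text{ even}),$$
with $\kappa_i>0$. Take $L=N_1N_2$, where
$$N_1=\begin{bmatrix}I&tS\\0&I\end{bmatrix},\qquad N_2=\begin{bmatrix}I&0\\tI&I\end{bmatrix},\qquad S=\operatorname{diag}(s_1,\dots,s_d).$$
Then $N_2P(L)N_2^{-1}$ is the product of the $\nu/2$ matrices
$$(N_2C_{2j}N_2^{-1})(N_1^{-1}C_{2j-1}N_1)=t^2\begin{bmatrix}0&0\\0&-(1+\kappa_{2j})(1+\kappa_{2j-1})S\end{bmatrix}+O(t).$$
As $t\to\infty$, the polynomial $t^{-\nu j}\chi_j(P(L))$ in $s$ therefore converges coefficientwise. Its limit is the $j$-th elementary symmetric function of $\kappa s_1^{\nu/2},\dots,\kappa s_d^{\nu/2}$, for a constant $\kappa\ne0$. The limiting map has nonzero Jacobian when the $s_i$ are positive and distinct. So for large $t$ we obtain a regular point.

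\medskip\noindent\textbf{Step 3: some finite family $s\mapsto L(\sum s_iB_i)$ is a submersion somewhere.}
Identify the Lie algebra of $Sp(W)$ with the quadratic forms on $W$, under the Poisson bracket. For an interval $J\subset I$, let $\mathfrak a(J)$ be the span of the squares of the linear forms $a\cdot e(\sigma)$, with $a\in\R^d$ and $\sigma\in J$. Shrink $I$ so that $\mathfrak a(J)=\mathfrak a$ is the same for all $J$. Every element of $\mathfrak a$ is then $\frac{d}{ds}L(sB)|_{s=0}$ for some $B$ supported in any prescribed subinterval.

The space $\mathfrak a$ generates the Lie algebra. Indeed, by \eqref{eq:obs} the forms $a\cdot e(\sigma)$ span $W^*$. Let $l_1,l_2$ be two nonzero forms of this kind. By \eqref{eq:obs}, for $\sigma$ in an open dense set, $e(\sigma)$ kills neither of the vectors $\omega_1$-dual to them. So there is a third form $l$ of this kind with $\{l_1,l\}\ne0$ and $\{l_2,l\}\ne0$. The brackets $\{l_i^2,l^2\}$ produce $l_1l$ and $l_2l$. Then
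$$\{l_1^2,l_2l\}=2\{l_1,l_2\}\,l_1l+2\{l_1,l\}\,l_1l_2$$
produces $l_1l_2$.

Among all finite families $B_1,\dots,B_r$ and all points $s$, choose one at which the rank of $s\mapsto L(\sum s_iB_i)$ is maximal. The image of a small neighbourhood of this point is a submanifold $\mathcal N$. If $B$ is supported to the right of all the $B_i$, then
$$L\big(\textstyle\sum s_iB_i+s'B\big)=L(s'B)\,L\big(\sum s_iB_i\big).$$
By maximality, the right-invariant vector fields defined by $\mathfrak a$ are tangent to $\mathcal N$. So are their brackets. Hence $\mathcal N$ is open in $Sp(W)$.

\medskip\noindent\textbf{Conclusion.}
By Steps 2 and 3, the map $s\mapsto\chi(P(L(\sum s_iB_i)))$ has rank $d$ at some point of $\R^r$. It is real analytic on $\R^r$, because $L$ solves a linear equation whose coefficients are linear in $s$. So one of its $d\times d$ Jacobian minors is not flat at $0$. Near $0$ this map equals $\chi(u+\sum s_iv_{B_i})$, and Theorem~\ref{thm:local} follows. \qed

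\end{document}
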